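\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZN}{\Z/N\Z}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Long progressions of popular sums in $A+B+C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B,C\subset\ZN$ have densities $\alpha,\beta,\gamma$, and put $L=\log(3/\alpha\beta\gamma)$. We show that $A+B+C$ contains an arithmetic progression of length $\gg L^{-O(1)}N^{c/L^6}$ in which every element has at least $(1-\eps)\alpha\beta\gamma N^2$ representations, with constants depending on $\eps$. For this count, earlier work gave an exponent polynomial in the largest density. We also show that $L^6$ cannot be replaced by anything of smaller order than $L^3$. The progression comes from a pointwise, one-sided almost-periodicity theorem for three-fold convolutions, whose proof replaces the density-increment iteration by a decomposition into hypercontractive pieces. We obtain a similar result for subsets of the primes, with no restriction on the relative density.
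\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Bourgain \cite{bourgainAPs} discovered that the sum of two dense subsets of $\ZN$ contains very long arithmetic progressions. Green \cite{greenAPs} showed that their length may be taken to be $e^{c\sqrt{\log N}}$, and Ruzsa \cite{ruzsa} that it need not be a power of $N$. With three summands one does get a power of $N$, as was proved by Freiman, Halberstam and Ruzsa \cite{FHR}, and the problem is to understand how the exponent depends on the densities.

Let $A,B,C\subset\ZN$ have densities $\alpha,\beta,\gamma$, and write
\[
L=\log\frac{3}{\alpha\beta\gamma},\qquad
r(x)=\#\{(a,b,c)\in A\times B\times C: a+b+c=x\}.
\]
The mean value of $r$ is $\alpha\beta\gamma N^2$. Call $x$ a \emph{popular sum} if $r(x)$ is at least a fixed proportion of this mean. Classical Fourier analysis finds progressions of popular sums, with an exponent polynomial in the densities. Using the almost-periodicity results of Croot, \L aba and Sisask \cite{CS,CLS}, Henriot \cite{henriot} made the dependence logarithmic in two of the three.

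\begin{theorem}[Henriot]
\label{thm:henriot}
If $\alpha^2L^{-5}\geq(c\log N)^{-1}$, then $r(x)\geq\frac12\alpha\beta\gamma N^2$ on an arithmetic progression of length at least $N^{c\alpha^2/L^4}$.
\end{theorem}

Longer progressions, and wider ranges of density, have been obtained by density-increment arguments. Following Sanders \cite{sandersAPs,sandersroth}, Henriot reached the length $N^{c\alpha/L^5}$, and with shorter progressions the range $\alpha\geq(\log N)^{-2+o(1)}$. Kelley and Meka \cite{KM} then made the dependence on all the densities polylogarithmic. Bloom and Sisask \cite{BS1,BS2} refined their method as follows.

\begin{theorem}[Bloom, Sisask]
\label{thm:BS}
If $A\subset\{1,\dots,N\}$ has size $\alpha N$, then $A+A+A$ contains an arithmetic progression of length at least
$e^{-O(\log^2(2/\alpha))}N^{c/\log^7(2/\alpha)}$.
\end{theorem}

The method has since been sharpened, for Roth's theorem, by Raghavan \cite{raghavan}. However, a density increment keeps only the parts of the sets which lie in translates of a small Bohr set, and so it discards nearly all representations. As Henriot pointed out, the resulting counting lemmas are much weaker than that of Theorem~\ref{thm:henriot}. The Kelley--Meka argument likewise loses a factor $\exp(L^{O(1)})$. Our first result gives a polylogarithmic exponent with essentially no loss in the count.

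\begin{theorem}
\label{thm:AP}
Let $\eps\in(0,\frac12]$ and let $A,B,C\subset\ZN$ be nonempty. Then $r(x)\geq(1-\eps)\alpha\beta\gamma N^2$ on an arithmetic progression of length at least
\[
(\eps/L)^{O(1)}\,N^{c\eps^{13}/L^6}.
\]
\end{theorem}

For fixed $\eps$ this is nontrivial when all three densities are as small as $\exp(-(\log N)^{1/6-o(1)})$, whereas Theorem~\ref{thm:henriot} needs one of them to exceed $(\log N)^{-1/2}$. It follows from a statement about all finite abelian groups, which is our main result. A \emph{density} on $G$ is a nonnegative function of mean $1$.

\begin{theorem}
\label{thm:main}
Let $G$ be a finite abelian group, $\eps\in(0,\frac12]$ and $L\geq1$. Let $\mu_1,\mu_2,\mu_3$ be densities on $G$ bounded by $e^L$. Then there is a Bohr set $\B$ of dimension $O(\eps^{-13}L^6)$ and radius at least $(\eps/L)^{O(1)}$ such that
\[
\E_{x\in G}\ \min_{t\in\B}\ \mu_1*\mu_2*\mu_3(x+t)\geq1-\eps.
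\]
\end{theorem}

Since the convolution itself has mean $1$, Markov's inequality shows that for all but a proportion $\sqrt\eps$ of the triples $(a,b,c)\in A\times B\times C$ we have
\[
r(a+b+c+t)\geq(1-\sqrt\eps)\,r(a+b+c)\qquad\text{for every }t\in\B.
\]
In particular, one and the same Bohr set fits inside the sumset around almost every sum. The theorem has to be one-sided: with a maximum in place of the minimum, the dimension must be exponential in $L$ (see Section~\ref{sec:conclusion}). For two summands it is false, by Ruzsa's example. For four it follows quickly from the $L^1$-almost-periodicity of two-fold convolutions, as studied recently by Fei \cite{fei} and by Hosseini, Kelley and Lovett \cite{HKL}. Three summands are the borderline case.

A construction in \cite{FHR} shows that $A+A+A$ need not contain progressions longer than $N^{O(1/L)}$, and conjectures of polynomial Bogolyubov type predict that this is the truth. For popular sums the answer is different.

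\begin{theorem}
\label{thm:construction}
There is an absolute constant $C_0$ with the following property. Let $1\leq\lambda\leq L/C_0$, $\alpha=e^{-L}$ and $N\geq\exp(C_0L^6)$. Then there is a set $A\subset\ZN$ of size $\lceil\alpha N\rceil$ such that the elements with at least $e^{-\lambda}\alpha^3N^2$ representations in $A+A+A$ contain no arithmetic progression longer than $N^{C_0\lambda^2/L^3}$.
\end{theorem}

Thus the correct power of $L$ in Theorem~\ref{thm:AP} lies between $3$ and $6$. Moreover, a progression of length $N^{c/L}$ can in general only be had by giving up a power of $\alpha$ in the count.

Finally we consider a set $A$ of primes up to $N$, of relative density $\alpha$. Cui, Li and Xue \cite{CLX} found progressions of length $N^{c\alpha^4/\log(2/\alpha)}$ in $A+A+A$ when $\alpha\geq(\log N)^{-c}$. Henriot \cite{henriot} obtained the length $N^{c\alpha/\log^5(2/\alpha)}$ in a much narrower range. We get a polylogarithmic exponent for every $\alpha$, together with the expected order of magnitude for the number of representations.

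\begin{theorem}
\label{thm:primes}
Let $\alpha\in(0,1]$ and $L=\log(3/\alpha)$. Let $A$ be a set of at least $\alpha N/\log N$ primes not exceeding $N$. Then there is an arithmetic progression of length at least $(2L)^{-O(1)}N^{c/L^6}$, each element of which has at least $|A|^3/12N$ representations as a sum of three elements of $A$.
\end{theorem}

Let us describe the proof of Theorem~\ref{thm:main}. We view $\mu_1*\mu_2$ as counting paths of length two in a graph. Kelley, Lovett and Meka \cite{KLM} showed that such counts are very well concentrated when both halves of the graph are \emph{spread}, meaning that they have no density increment on a large rectangle. Rather than pass to one spread piece, we write each half exactly as a mixture of hypercontractive pieces, by maximizing a likelihood. Decompositions into spread pieces were constructed greedily by Abboud, Fischer, Kelley, Lovett and Meka \cite{AFKLM}. The advantage of ours is that the maximal likelihood increases, on average, when the set of middle vertices is split. This lets us choose a distribution of middle vertices under which the two decompositions are nearly independent and do not disturb each other. The errors in the path count then become convolutions themselves, and after convolving with $\mu_3$ they can be controlled at every point.

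The paper is organized as follows. Section~\ref{sec:notation} fixes notation and Section~\ref{sec:bohr} contains what we need on Bohr sets and almost-periodicity. Sections~\ref{sec:kernels} and~\ref{sec:decomposition} treat hypercontractive kernels and the decomposition, and Theorems~\ref{thm:AP} and~\ref{thm:main} are proved in Section~\ref{sec:proof}. Theorems~\ref{thm:construction} and~\ref{thm:primes} are proved in Sections~\ref{sec:construction} and~\ref{sec:primes}, and Section~\ref{sec:conclusion} has some closing remarks.

\section{Notation}
\label{sec:notation}

\textit{Functions.} Throughout, $G$ is a finite abelian group and $\E$ is the uniform average over $G$. Norms, convolutions and Fourier coefficients are normalized by this average, unless another measure is indicated. We write $\tau_tF(x)=F(x+t)$ and $\mu_A=(|G|/|A|)1_A$. A density is identified with the probability distribution that it defines. The symbols $\EE$ and $\PP$ refer to the random variables under discussion.

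\textit{Entropy.} Relative entropy is denoted by $\KL(\cdot\,\|\,\cdot)$, and for a density $Z$ we put $\Ent(Z)=\E Z\log Z=\KL(Z\|1)$. We use freely the chain rule, the data processing inequality, Pinsker's inequality $\|Z-Z'\|_1^2\leq2\KL(Z\|Z')$, and the bound $\E Zh\leq\Ent(Z)+\log\E e^h$; see \cite{CT}.

\textit{Bohr sets.} For a set $\Gamma$ of characters let $\|t\|_\Gamma=\max_{\gamma\in\Gamma}|1-\gamma(t)|$. This satisfies the triangle inequality. The Bohr set of dimension $|\Gamma|$ and radius $\rho$ is $\B(\Gamma,\rho)=\{t:\|t\|_\Gamma\leq\rho\}$.

\textit{Other conventions.} The exponent conjugate to $q$ is $q'$. The length of a progression is its number of distinct terms. From now on $c$ and $C$ are positive absolute constants which may change from line to line, and all implied constants are absolute.

\section{Preliminaries on Bohr sets and almost-periodicity}
\label{sec:bohr}

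We recall from \cite[Lemma 4.20]{taovu} that
\begin{equation}
\label{eq:bohrsize}
|\B(\Gamma,\rho)|\geq(\rho/2\pi)^{|\Gamma|}|G|\qquad(0<\rho\leq2).
\end{equation}

\begin{lemma}[Progressions in Bohr sets]
\label{lem:APbohr}
A Bohr set in $\ZN$ of dimension $d$ and radius $\rho\leq1$ contains a progression of length at least $\rho N^{1/(d+1)}/4\pi$.
\end{lemma}

\begin{proof}
We may assume that the stated bound exceeds $1$. Add $x\mapsto e^{2\pi ix/N}$ to the frequency set $\Gamma$. By \eqref{eq:bohrsize} there is $t\neq0$ with $\|t\|_\Gamma\leq4\pi N^{-1/(d+1)}$. The multiples $jt$ with $0\leq j\leq\rho N^{1/(d+1)}/4\pi$ lie in the Bohr set. They are distinct, because the added frequency forces $j|t|\leq N/4$ when $t$ is represented in $(-N/2,N/2]$.
\end{proof}

The next lemma provides a single Bohr set of almost-periods for all the convolutions $\mu*Z$. It is a variant of a theorem of Fei \cite{fei}, which builds on \cite{CS,sandersBR}. We use his distribution of almost-periods and, as he does, a Bernstein-type inequality for the radius. Since we need a hypothesis on the entropy of $Z$, we give a proof.

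\begin{lemma}[$L^1$-almost-periodicity]
\label{lem:almostperiod}
Let $K,L\geq1$ and $\delta\in(0,1)$, and let $\mu\leq e^L$ be a density. There is a set $\Gamma$ of $O(KL^2\delta^{-3})$ characters such that, for every density $Z$ and every $t\in G$,
\[
\|\tau_t(\mu*Z)-\mu*Z\|_1\leq\delta+\delta\sqrt{\Ent(Z)/K}+C|\Gamma|\,\|t\|_\Gamma.
\]
\end{lemma}

\begin{proof}
Put $k=\lceil CL/\delta\rceil$ and $m=\lceil8kK/\delta^2\rceil$. Given $y\in G$, let $w_i=y+s_i$, where $s_1,\dots,s_m$ are independent with density $\mu$. Given $w=(w_i)$, draw $y'$ with probability proportional to $\prod_i\mu(w_i-y')$. This procedure commutes with translations, so the density $T$ of $y'-y$ does not depend on $y$. If $y$ is uniform, then $(y',w)$ has the same law as $(y,w)$, and in terms of mutual information
\[
\Ent(T)=I(y;y')\leq I(y;w)\leq\sum_iI(y;w_i)=m\Ent(\mu)\leq mL.
\]

Now let $y$ have density $Z$. By data processing, the law of $(y',w)$ has relative entropy at most $\Ent(Z)$ with respect to its law in the uniform case. By the chain rule, this relative entropy is $\Ent(Z*T)$ plus the mean relative entropy of $w$ given $y'$ with respect to $\bigotimes_i\mu(\cdot-y')$. Relative entropy with respect to a product is at least the sum of those of the marginals. Forgetting $y'$ in each marginal, we get
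\[
m\KL(\mu*Z\,\|\,\mu*Z*T)\leq\Ent(Z)-\Ent(Z*T).
\]
Apply this to $Z*T^{*j}$ for $0\leq j<k$. The right-hand sides telescope, so Pinsker's inequality and Cauchy--Schwarz show that $F=\mu*Z*T^{*k}$ satisfies
\begin{equation}
\label{eq:smoothing}
\|\mu*Z-F\|_1\leq\sqrt{2k\Ent(Z)/m}\leq\tfrac12\delta\sqrt{\Ent(Z)/K}.
\end{equation}

We next follow Chang \cite{chang}. Let $\Gamma$ be a maximal dissociated subset of $\Sigma=\{\gamma:|\wh T(\gamma)|\geq\frac12\}$. For suitable unimodular $c_\gamma$, the function $h=\frac12\sum_{\gamma\in\Gamma}\operatorname{Re}(c_\gamma\gamma)$ has $\E Th\geq|\Gamma|/4$. The inequality $e^{z/2}\leq\cosh\frac12+z\sinh\frac12$ for $|z|\leq1$ and dissociativity give $\E e^h\leq e^{|\Gamma|/8}$. Hence $|\Gamma|\leq8\Ent(T)\leq8mL$. By maximality, $|1-\gamma(t)|\leq\eta$ for all $\gamma\in\Sigma$, where $\eta=|\Gamma|\,\|t\|_\Gamma$.

We may assume that $\eta\leq\frac12$. There is a function $\Psi(z)=\sum_jc_jz^j$ on the unit circle which equals $z-1$ when $|z-1|\leq\eta$ and has $\sum|c_j|\ll\eta$. Indeed, if $\eta>0$, multiply $z-1$ by a trapezoidal cutoff of width $O(\eta)$ and use $\sum|c_j|\ll\eta^{-1/2}\|\Psi\|_2+\eta^{1/2}\|\Psi'\|_2$. The Fourier transform of $\tau_tF-F-\sum_jc_j\tau_{jt}F$ vanishes on $\Sigma$ and is $O(2^{-k}|\wh\mu|)$ elsewhere. By Parseval's identity,
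\[
\|\tau_tF-F\|_1\leq C\eta+C2^{-k}e^{L/2}\leq C\eta+\delta.
\]
Together with \eqref{eq:smoothing}, this proves the lemma.
\end{proof}

\section{Hypercontractive kernels}
\label{sec:kernels}

In this section and the next two we fix $L\geq1$ and $\delta\leq10^{-3}$ with $1/\delta$ a positive integer. We define $\Lambda$ and the exponents $q,p,r$ by
\begin{equation}
\label{eq:parameters}
\Lambda=2L/\delta^3,\qquad q'=\Lambda/\delta,\qquad p=2\lceil L/\delta\rceil,\qquad r=p/\delta.
\end{equation}
Thus $p$ and $r$ are even integers, and $3^{-p}e^L\leq\delta$.

\begin{definition}
Let $V$ and $U$ be finite probability spaces. A kernel $P:V\times U\to[0,\infty)$ is \emph{hypercontractive} if, for all $F,H\geq0$,
\[
\EE_{v,u}P(v,u)F(v)H(u)\leq\|F\|_{L^q(V)}\|H\|_{L^{r'}(U)}.
\]
A point $u\in U$ is \emph{regular} for $P$ if its degree $d(u)=\EE_vP(v,u)$ satisfies $|d(u)-1|\leq\delta$.
\end{definition}

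By duality, hypercontractivity means that $\|\EE_vP(v,\cdot)F(v)\|_r\leq\|F\|_q$. In particular $\|d\|_2\leq1$. So if $P$ has mean $1-\theta$, then $\EE(d-1)^2\leq2\theta$ and
\begin{equation}
\label{eq:irregular}
\PP(u\text{ is not regular})\leq2\theta/\delta^2.
\end{equation}
The following is a hypercontractive form of the counting argument of \cite{KLM}, and rests on the positivity of moments exploited in \cite{KM}.

\begin{lemma}[Counting paths]
\label{lem:paths}
For $i=1,2$ let $P_i:V\times U_i\to[0,e^\Lambda]$ be hypercontractive. Then the set of pairs of regular points $(u_1,u_2)$ for which
\[
\EE_vP_1(v,u_1)P_2(v,u_2)<1-902\delta
\]
has measure at most $3^{-p}$ in $U_1\times U_2$.
\end{lemma}

\begin{proof}
Let $F_i(v,u)=P_i(v,u)/d_i(u)-1$ if $u$ is regular, and $F_i(v,u)=0$ otherwise. Put $S_{ij}(u,u')=\EE_vF_i(v,u)F_j(v,u')$. If $u$ and $u'$ are both regular, then
\begin{equation}
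\label{eq:gram}
1+S_{ij}(u,u')=\frac{\EE_vP_i(v,u)P_j(v,u')}{d_i(u)d_j(u')},
\end{equation}
and otherwise $S_{ij}(u,u')=0$. For regular $u'$ we have
\[
\|P_i(\cdot,u')\|_q\leq e^{\Lambda/q'}d_i(u')^{1/q}\leq e^\delta(1+\delta).
\]
Applying hypercontractivity to this function gives
\[
\EE(1+S_{ii})^r\leq1+\Big(\frac{e^\delta(1+\delta)}{(1-\delta)^2}\Big)^r\leq2e^{5\delta r}=2e^{5p}.
\]
For every $k\geq1$ we have the identity
\begin{equation}
\label{eq:moments}
\EE S_{ij}^k=\EE_{v_1,\dots,v_k}\Big(\EE_u\prod_{l\leq k}F_i(v_l,u)\Big)\Big(\EE_{u'}\prod_{l\leq k}F_j(v_l,u')\Big).
\end{equation}
So all moments of $S_{ii}$ are nonnegative, and
\[
\EE(1+S_{ii})^r\geq\binom rp\EE S_{ii}^p\geq\delta^{-p}\,\EE S_{ii}^p.
\]
It follows that $\EE S_{ii}^p\leq(300\delta)^p$. Cauchy--Schwarz in \eqref{eq:moments} gives the same bound for $\EE S_{12}^p$. Hence $|S_{12}|\leq900\delta$ outside a set of measure $3^{-p}$, and we conclude by \eqref{eq:gram}.
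\end{proof}

\section{A maximum-likelihood decomposition}
\label{sec:decomposition}

Let $M:G\times G\to[0,e^L]$ satisfy $\E_uM(v,u)=1$ for every $v$. Given a density $Q$, a \emph{$Q$-edge} is a random pair $(v,u)$ with density $Q(v)M(v,u)$. Let $\W(Q)$ be the convex hull of the functions $\varphi(v)\psi(u)$ on $\operatorname{supp}Q\times G$ with
\[
\varphi,\psi\geq0,\qquad\|\varphi\|_{L^q(Q)}\leq1,\qquad\|\psi\|_{r'}\leq1.
\]
This set is compact, and we define
\[
\Phi(Q)=\max_{W\in\W(Q)}\EE\log W(v,u),
\]
where $(v,u)$ is a $Q$-edge. Since $1\in\W(Q)$, and $\EE W(v,u)\leq e^L$ for every $W\in\W(Q)$, we have $0\leq\Phi(Q)\leq L$.

Fix a maximizer $W$; it is positive wherever $QM$ is. Differentiating along the segment from $W$ to another element gives the optimality condition familiar from log-optimal portfolios \cite[Chapter 16]{CT}:
\begin{equation}
\label{eq:KT}
\EE\,\frac{W'(v,u)}{W(v,u)}\leq1\qquad(W'\in\W(Q)).
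\end{equation}
Write $W=\sum_a\pi_a\varphi_a(v)\psi_a(u)$ as a finite convex combination of products as above, with $\pi_a>0$. We give a $Q$-edge the random \emph{label} $a$ with probability $\pi_a\varphi_a(v)\psi_a(u)/W(v,u)$. Set
\[
Y_a=\varphi_a^q,\qquad X_a=\psi_a^{r'},\qquad
P_a(v,u)=\frac{M(v,u)}{W(v,u)}\,Y_a(v)^{-1/q'}X_a(u)^{-1/r},
\]
with $P_a=0$ where $QMY_aX_a=0$. Then $(a,v,u)$ has joint density
\begin{equation}
\label{eq:joint}
\pi_a\,Q(v)Y_a(v)\,X_a(u)\,P_a(v,u).
\end{equation}

\begin{lemma}[Properties of the pieces]
\label{lem:pieces}
The label has law $\pi$. Given $a$, the vertex $v$ has density $QY_a$ and the vertex $u$ has density $X_a$. Moreover,
\[
\EE\KL(QY_a\|Q)\leq q'L,\qquad\EE\Ent(X_a)\leq rL,\qquad\PP\big(P_a(v,u)>e^\Lambda\big)\leq\delta^3.
\]
\end{lemma}

\begin{proof}
The numbers $\EE(\varphi_a\psi_a/W)$ are at most $1$ by \eqref{eq:KT}, and their $\pi$-average is $1$. So they all equal $1$, which is the first claim.

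Fix $a$ and put $R(v)=\E_uM(v,u)\psi_a(u)/W(v,u)$, omitting the terms with $M=0$. By \eqref{eq:KT} and duality $\|R\|_{L^{q'}(Q)}\leq1$, while $\E Q\varphi_aR=1$. The equality case of H\"older's inequality gives $\varphi_aR=\varphi_a^q$ on the support of $Q$. So the conditional density $Q\varphi_aR$ of $v$ equals $QY_a$. The same argument applies to $u$.

Taking logarithms in the definition of $P_a$, we find that
\[
\EE\log P_a+\frac1{q'}\EE\KL(QY_a\|Q)+\frac1r\EE\Ent(X_a)=\EE\log M-\Phi(Q)\leq L.
\]
The first term is the conditional mutual information $I(v;u\mid a)$, so all three terms are nonnegative. This gives the two entropy bounds. Finally $\EE(\log P_a)_-\leq\EE P_a^{-1}\leq1$ by \eqref{eq:joint}. Hence $\EE(\log P_a)_+\leq2L$, and Markov's inequality gives the last bound.
\end{proof}

A \emph{splitting} of $Q$ is a finite convex combination $Q=\sum_b\sigma_bQZ_b$ in which each $QZ_b$ is a density. By Lemma~\ref{lem:pieces}, $(\pi_a,Y_a)$ is an example. The next lemma is the heart of the argument. It says that a splitting which barely increases $\Phi$ is almost independent of the label, and leaves the pieces almost hypercontractive.

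\begin{lemma}[Stability under splitting]
\label{lem:stability}
Let $(\sigma_b,Z_b)$ be a splitting of $Q$, and put
\[
\kappa_{ab}=\E QY_aZ_b,\qquad J=\sum_b\sigma_b\Phi(QZ_b)-\Phi(Q).
\]
\begin{enumerate}
\item We have $0\leq\sum_{a,b}\pi_a\sigma_b\kappa_{ab}\log\kappa_{ab}\leq q'J$. In particular $J\geq0$.
\item For $\kappa_{ab}>0$ let $V_{ab}=QY_aZ_b/\kappa_{ab}$. There are hypercontractive kernels $P_{ab}\leq\min(P_a,e^\Lambda)$ on $(G,V_{ab})\times(G,X_a)$, of mean $1-\theta_{ab}$, such that
\[
\sum_{a,b}\pi_a\sigma_b\kappa_{ab}\theta_{ab}\leq\sqrt{2J}+\delta^3.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(a,v,u)$, draw $b$ with probability $\sigma_bZ_b(v)$. Then $(a,b)$ has law $\pi_a\sigma_b\kappa_{ab}$, so the sum in (1) is the mutual information $I=I(a;b)$. Given $b$, the pair $(v,u)$ is a $QZ_b$-edge. Given $(a,b)$, it has density $V_{ab}(v)X_a(u)P_a(v,u)$.

Let $W_b$ be a maximizer for $\Phi(QZ_b)$, and consider the positive random variable
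\[
\xi=\kappa_{ab}^{1/q'}\,W(v,u)/W_b(v,u).
\]
Its conditional expectation given $(b,v,u)$ is $W_b'/W_b$, where
\[
W_b'=\sum_{a:\,\kappa_{ab}>0}\pi_a\kappa_{ab}\,\big(\kappa_{ab}^{-1/q}\varphi_a\big)\psi_a.
\]
Now $\sum_a\pi_a\kappa_{ab}=1$ and $\|\varphi_a\|_{L^q(QZ_b)}=\kappa_{ab}^{1/q}$, so $W_b'\in\W(QZ_b)$. Thus \eqref{eq:KT}, applied to $QZ_b$, gives $\EE\xi\leq1$. On the other hand $\EE\log\xi=I/q'-J$. Therefore
\[
0\leq\EE(\xi-1-\log\xi)\leq J-I/q',
\]
which proves (1). As $z-1-\log z\geq\frac12(1-z)^2$ on $(0,1]$, we also get $\EE(1-\xi)_+\leq\sqrt{2J}$.

Let $P_{ab}=P_a\min(\xi,1)$ where $V_{ab}P_a>0$ and $P_a\leq e^\Lambda$, and let $P_{ab}=0$ elsewhere. The average of $\theta_{ab}$ is at most $\EE(1-\xi)_++\PP(P_a>e^\Lambda)$, which gives the stated bound. For $F,H\geq0$, the bound $P_{ab}\leq\xi P_a$ and \eqref{eq:KT} for $QZ_b$ yield
\begin{align*}
\E_{v,u}V_{ab}X_aP_{ab}FH
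&\leq\kappa_{ab}^{-1/q}\,\E_{v,u}\,QZ_bM\,\frac{(\varphi_aF)(\psi_aH)}{W_b}\\
&\leq\kappa_{ab}^{-1/q}\|\varphi_aF\|_{L^q(QZ_b)}\|\psi_aH\|_{r'}
=\|F\|_{L^q(V_{ab})}\|H\|_{L^{r'}(X_a)}.
\end{align*}
So $P_{ab}$ is hypercontractive.
\end{proof}

\section{Proof of Theorems~\ref{thm:AP} and \ref{thm:main}}
\label{sec:proof}

Let $\mu_1,\mu_2,\mu_3\leq e^L$ be densities, and put $f=\mu_1*\mu_2*\mu_3$ and $K=24L^4\delta^{-10}$. We first choose a density $Q$ which suits $\mu_1$ and $\mu_2$ simultaneously. The idea of conditioning until two labels become almost independent is in the spirit of the correlation rounding of Raghavendra and Tan \cite{RT}.

\begin{proposition}[Pointwise lower bound]
\label{prop:lower}
There are a density $Q$, two independent random pairs $(a,u)$ and $(b,w)$ with $u,w\in G$, and functions $g(a,b,u)$ and $g'(a,b,w)$ with values in $[0,1]$, with the following properties.
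\begin{enumerate}
\item The variables $u$ and $w$ have densities $D=\mu_1*Q$ and $D'=\mu_2*Q(-\,\cdot)$, and $\Ent(Q)\leq K$.
\item The conditional densities $X_a$ of $u$ given $a$, and $X'_b$ of $w$ given $b$, satisfy $\EE\Ent(X_a)\leq K$ and $\EE\Ent(X'_b)\leq K$.
\item $\EE g\geq1-5\delta$ and $\EE g'\geq1-5\delta$.
\item For every $x\in G$,
\[
f(x)\geq(1-902\delta)\,\EE\big[g\,g'\,\mu_3(x-u-w)\big]-\delta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Choosing $Q$.} Let $\Phi$ and $\Phi'$ be the functionals of Section~\ref{sec:decomposition} for the kernels $M(v,u)=\mu_1(u-v)$ and $M'(v,w)=\mu_2(w+v)$. Put $\eta=\delta^2/(2q'^2L)$, and choose $Q$ for which
\[
\Phi(Q)+\Phi'(Q)-\eta\Ent(Q)
\]
is within $\delta^2/2q'$ of its supremum over all densities. The supremum is nonnegative, so $\Ent(Q)\leq3L/\eta=K$.

Let $(\pi_a,Y_a,X_a,P_a)$ and $(\sigma_b,Y'_b,X'_b,P'_b)$ be the decompositions of $M$ and $M'$ with respect to $Q$. Let $(a,u)$ and $(b,w)$ be independent, with densities $\pi_aX_a(u)$ and $\sigma_bX'_b(w)$. Then (1) and (2) follow from Lemma~\ref{lem:pieces}, since $rL\leq K$.

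The splitting $(\sigma_b,Y'_b)$ satisfies
\[
\EE\Ent(QY'_b)-\Ent(Q)=\EE\KL(QY'_b\|Q)\leq q'L.
\]
By the choice of $Q$, it increases $\Phi+\Phi'$ on average by at most $\eta q'L+\delta^2/2q'=\delta^2/q'$. It does not decrease $\Phi'$, by Lemma~\ref{lem:stability}(1). So that lemma applies to $M$ and this splitting with $J\leq\delta^2/q'\leq\delta^6/2$. By symmetry, the same holds for $M'$ and the splitting $(\pi_a,Y_a)$.

In both applications $\kappa_{ab}=\E QY_aY'_b$ and $V_{ab}=QY_aY'_b/\kappa_{ab}$. We obtain hypercontractive kernels $P_{ab}\leq P_a$ and $P'_{ab}\leq P'_b$, bounded by $e^\Lambda$, such that
\begin{equation}
\label{eq:stable}
\EE(1-\kappa_{ab})_+\leq\delta,\qquad\EE\kappa_{ab}\theta_{ab}\leq2\delta^3,\qquad\EE\kappa_{ab}\theta'_{ab}\leq2\delta^3.
\end{equation}
Here $a$ and $b$ are independent, and the first bound comes from Lemma~\ref{lem:stability}(1) and Pinsker's inequality.

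\textit{Counting.} Let $g(a,b,u)=\min(\kappa_{ab},1)$ if $\kappa_{ab}>0$ and $u$ is regular for $P_{ab}$, and let $g=0$ otherwise. Define $g'$ in the same way from $P'_{ab}$. Then (3) follows from \eqref{eq:irregular} and \eqref{eq:stable}.

For any density $Q$ we have
\[
f(x)=\E_{v,u,w}\,Q(v)M(v,u)M'(v,w)\,\mu_3(x-u-w).
\]
On the support of $Q$ we have $M=\sum_a\pi_aY_aX_aP_a$, and similarly for $M'$. Substituting, we obtain
\[
f(x)=\EE\Big[\kappa_{ab}\,\mu_3(x-u-w)\;\E_vV_{ab}(v)P_a(v,u)P'_b(v,w)\Big].
\]
Fix $(a,b)$ with $\kappa_{ab}>0$, and apply Lemma~\ref{lem:paths} to $P_{ab}$ and $P'_{ab}$. The average over $v$ is at least $1-902\delta$ for all pairs of regular points $(u,w)$, outside a set of conditional probability at most $3^{-p}$. The integral of $\mu_3(x-u-w)$ over that set is at most $3^{-p}e^L\leq\delta$. Since $\EE\kappa_{ab}=1$ and $\kappa_{ab}\geq\min(\kappa_{ab},1)^2$, we get (4).
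\end{proof}

What matters in (4) is that $g$ does not depend on $w$ and $g'$ does not depend on $u$. Each of them alone therefore leads to a convolution of two almost-periodic functions, and such a convolution can be bounded below everywhere.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{A smoothing kernel.} Apply Lemma~\ref{lem:almostperiod} to each $\mu_i$, and let $\Gamma$ be the union of the three sets of characters. Then $|\Gamma|\leq d$, where $d=CL^6\delta^{-13}$. Put $R=(Cd/\delta)^3$ and define the density
\[
\nu(t)=e^{-R\|t\|_\Gamma}\big/\,\E_se^{-R\|s\|_\Gamma}.
\]
From $\Ent(\nu)\geq0$ and \eqref{eq:bohrsize} with $\rho=1/R$ we get
\[
R\,\E_t\nu(t)\|t\|_\Gamma\leq-\log\E_se^{-R\|s\|_\Gamma}\leq1+d\log(2\pi R).
\]
Write $F^\sharp=F*\nu$ and $\Delta(F)=\|F-F^\sharp\|_1$. If the constant in $R$ is large enough, averaging Lemma~\ref{lem:almostperiod} against $\nu$ gives
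\begin{equation}
\label{eq:flat}
\Delta(\mu_i*Z)\leq2\delta+\delta\sqrt{\Ent(Z)/K}
\end{equation}
for $i=1,2,3$ and every density $Z$. We also note that
\begin{equation}
\label{eq:lipschitz}
\Delta(F')\leq\Delta(F)+2\|F-F'\|_1.
\end{equation}

\textit{Convolutions of almost-periodic functions.} Let $F,H\geq0$ have mean at most $1$. Bounding them below by $\min(F,F^\sharp)$ and $\min(H,H^\sharp)$, we see that pointwise
\[
F*H\geq F^\sharp*H^\sharp-F^\sharp*|H-H^\sharp|-|F-F^\sharp|*H^\sharp.
\]
Each term on the right is a convolution with $\nu$. So there is a real function $\omega$ such that
\begin{equation}
\label{eq:twohalves}
F*H\geq\omega^\sharp,\qquad\|\omega\|_1\leq5,\qquad\E\omega\geq\E(F*H)-\Delta(F)-\Delta(H).
\end{equation}

\textit{Separating $g$ from $g'$.} Take the data of Proposition~\ref{prop:lower}. Define $\chi=\min(1,D^\sharp/D)$, with $\chi=1$ where $D=0$. By \eqref{eq:flat},
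\[
\EE(1-\chi(u))\leq\Delta(D)\leq3\delta.
\]
Since $gg'\geq\chi gg'\geq\chi g+\chi g'-\chi$, we have
\[
\EE\big[gg'\mu_3(x-u-w)\big]\geq T_1(x)+T_2(x)-T_0(x),
\]
where $T_1$, $T_2$, $T_0$ are obtained by replacing $gg'$ with $\chi(u)g$, $\chi(u)g'$, $\chi(u)$. Using the independence of $(a,u)$ and $(b,w)$, we get
\[
T_0=(\chi D)*D'*\mu_3\leq(D*D'*\mu_3)^\sharp,
\]
and also $T_1=\EE_b\,F_b*H_b$ and $T_2=\EE_a\,F'_a*H'_a$, where
\begin{align*}
F_b&=\chi\cdot\EE_aX_a\,g(a,b,\cdot),& H_b&=\mu_3*X'_b,\\
F'_a&=\EE_bX'_b\,g'(a,b,\cdot),& H'_a&=\mu_3*(\chi X_a).
\end{align*}
We have $0\leq F_b\leq D$, $0\leq F'_a\leq D'$ and $0\leq H'_a\leq\mu_3*X_a$. In each case the $L^1$-norm of the difference is $O(\delta)$ on average over the label, by Proposition~\ref{prop:lower}(3) and the bound on $\EE(1-\chi)$. Hence \eqref{eq:flat}, \eqref{eq:lipschitz} and the entropy bounds of the proposition show that
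\[
\EE\Delta(F_b)+\EE\Delta(H_b)+\EE\Delta(F'_a)+\EE\Delta(H'_a)\ll\delta.
\]
Also $T_1$ and $T_2$ have mean at least $1-8\delta$. Apply \eqref{eq:twohalves} and average over the labels. For $i=1,2$ this gives $T_i\geq\omega_i^\sharp$, with $\|\omega_i\|_1\leq5$ and $\E\omega_i\geq1-O(\delta)$. Setting
\[
\omega=(1-902\delta)(\omega_1+\omega_2-D*D'*\mu_3)-\delta,
\]
we conclude that $f\geq\omega^\sharp$ everywhere, with $\|\omega\|_1\leq12$ and $\E\omega\geq1-O(\delta)$.

\textit{Conclusion.} Let $\B=\B(\Gamma,\delta/R)$. For $t\in\B$ we have $|\tau_t\nu-\nu|\leq2\delta\nu$ pointwise, and so
\[
\min_{t\in\B}f(x+t)\geq\omega^\sharp(x)-2\delta\,|\omega|^\sharp(x)\qquad(x\in G).
\]
The right-hand side has mean at least $1-O(\delta)$. It remains to take $\delta=1/\lceil C/\eps\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
Apply Theorem~\ref{thm:main} to the normalized indicators of the three sets. Their convolution is the representation function divided by $\alpha\beta\gamma N^2$, and it is at least $1-\eps$ on the whole of some translate of $\B$. Now use Lemma~\ref{lem:APbohr}.
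\end{proof}

\section{Proof of Theorem~\ref{thm:construction}}
\label{sec:construction}

We use a Riesz product with many frequencies and a small bias. This is a relative of Ruzsa's niveau sets \cite{ruzsa}, and of the examples in $\mathbb F_2^n$ used in \cite{HKL} to limit $L^1$-almost-periodicity. Put
\[
\rho=160\lambda/L,\qquad n=\lfloor L/8\rho^2\rfloor,\qquad\ell=\lceil N^{100/n}\rceil.
\]
If $C_0$ is large, then $\rho\leq\frac12$, $\rho^3n\geq10\lambda$, $n\asymp L^3/\lambda^2$ and $\ell\geq e^{C_0n}$. For $\theta_1,\dots,\theta_n\in\ZN$ write $c_i(x)=\cos(2\pi\theta_ix/N)$.

\begin{lemma}[Choice of frequencies]
\label{lem:frequencies}
There are $\theta_1,\dots,\theta_n$ satisfying no nontrivial linear relation with coefficients in $\{0,\pm1,\pm2\}$, such that every progression of length $\ell$ in $\ZN$ contains a point $x$ with $\sum_ic_i(x)\leq-n/5$.
\end{lemma}

\begin{proof}
Choose the $\theta_i$ independently and uniformly. The first property fails with probability at most $2\cdot5^n/N$.

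Fix $d\in\ZN$ of order at least $\ell$. Going through $i=1,\dots,n$ in turn, reject $i$ if some number $(e_i\theta_i+\sum_je_j\theta_j)d/N$ lies within $\ell^{-1/2}$ of an integer. Here $j$ runs over the indices accepted so far, the coefficients lie in $\{0,\pm1,\pm2\}$, and $e_i\neq0$. Given the earlier frequencies, $e_i\theta_id/N$ is uniform on a subgroup of $\mathbb R/\Z$ of order at least $\ell/2$. So $i$ is rejected with conditional probability at most $4\cdot5^n\ell^{-1/2}\leq\ell^{-1/3}$. The probability of at least $n/10$ rejections is thus at most $2^n\ell^{-n/30}\leq N^{-2}$. We may therefore fix frequencies with the first property for which, for every such $d$, the set $I$ of accepted indices has $|I|\geq9n/10$.

Consider a progression of length $\ell$; its difference $d$ has order at least $\ell$. For nonzero $e\in\{0,\pm1,\pm2\}^I$, the character of frequency $\sum e_i\theta_i$ has average $O(\ell^{-1/2})$ on the progression. Expanding into characters, we see that the average of
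\[
\Big(\sum_{i\in I}c_i+\frac{|I|}3\Big)\prod_{i\in I}(1-c_i)
\]
on the progression is $-|I|/6+O(n2^n\ell^{-1/2})<0$. The product is nonnegative, so $\sum_{i\in I}c_i(x)<-|I|/3$ at some point $x$ of the progression. At that point $\sum_{i\leq n}c_i(x)\leq-3n/10+n/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
With these frequencies let $\mu=\prod_i(1+2\rho c_i)$. The $3^n$ characters in its expansion are distinct. So $\mu$ is a density, $\E\mu^2=(1+2\rho^2)^n\leq e^{L/4}$, and
\[
\mu*\mu*\mu=\prod_i(1+2\rho^3c_i)\leq\exp\Big(2\rho^3\sum_ic_i\Big).
\]
Select each $x\in\ZN$ independently with probability $2\alpha\min(\mu(x),e^{L/2})\leq1$. Since $\E(\mu-e^{L/2})_+\leq e^{-L/4}$, the expected number of selected points is at least $\frac32\alpha N$. The expected number of representations of $x$ as a sum of three of them is at most $8\alpha^3N^2\,\mu*\mu*\mu(x)+3N$, and one selection changes this number by at most $3N$.

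By McDiarmid's inequality and a union bound, there is an outcome with at least $\alpha N$ points in which every $x$ has at most
\[
8\alpha^3N^2\,\mu*\mu*\mu(x)+2N^{7/4}
\]
representations. Let $A$ consist of $\lceil\alpha N\rceil$ of these points. By Lemma~\ref{lem:frequencies}, every progression of length $\ell$ contains an $x$ with $\mu*\mu*\mu(x)\leq e^{-4\lambda}\leq e^{-\lambda}/20$. Such an $x$ has fewer than $e^{-\lambda}\alpha^3N^2$ representations.
\end{proof}

\section{Popular sums of three primes}
\label{sec:primes}

We follow Green's transference method \cite{greenprimes}, in the $L^2$ form of Helfgott and de Roton \cite{HR}. Because Theorem~\ref{thm:main} loses nothing in the count, a constant error in the approximation is acceptable. We quote two standard estimates. The first is the restriction estimate for the primes \cite{bourgainLambda,greenprimes}, in its discrete form: for any set $A$ of primes up to $N$,
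\begin{equation}
\label{eq:restriction}
\sum_{\xi\bmod 6N}\Big|\sum_{n\in A}e^{2\pi in\xi/6N}\Big|^{5/2}\ll\Big(\frac N{\log N}\Big)^{5/2}.
\end{equation}
The second is the upper bound sieve \cite{HalRich}: for $1\leq h\leq N$, there are $O(\frac h{\phi(h)}N/\log^2N)$ pairs of primes up to $N$ with difference $h$.

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Let $G=\Z/6N\Z$ and $\mu=\mu_A$. A progression in $G$ contained in the image of $\{1,\dots,3N\}$ comes from a progression of integers. By Lemma~\ref{lem:APbohr}, it suffices to show that $\mu*\mu*\mu\geq\frac12$ on a translate of a Bohr set of dimension $O(L^6)$ and radius $(2L)^{-O(1)}$.

By \eqref{eq:restriction} we have $\sum_\gamma|\wh\mu(\gamma)|^{5/2}\ll\alpha^{-5/2}$. Let
\[
\eta=c\alpha^5,\qquad\Sigma=\{\gamma:|\wh\mu(\gamma)|\geq\eta\},\qquad\B_0=\B(\Sigma,\eta),\qquad\mu'=\mu*\mu_{\B_0}.
\]
Treating $\Sigma$ and its complement separately, we get for small $c$
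\begin{equation}
\label{eq:transfer}
\|\mu*\mu*\mu-\mu'*\mu'*\mu'\|_\infty\leq C\alpha^{-5/2}(\eta+\eta^{1/2})\leq\tfrac1{10}.
\end{equation}
Since $|\Sigma|\leq e^{O(L)}$, the bound \eqref{eq:bohrsize} gives $\mu_{\B_0}\leq e^j$ for an integer $j$ with $2\leq j\leq e^{O(L)}$. If $j\geq\frac12\log N$, then $\mu\leq6\alpha^{-1}\log N\leq e^{O(L)}$, and we simply apply Theorem~\ref{thm:main} to $\mu$. So assume that $e^j\leq N^{1/2}$.

Expanding $(h/\phi(h))^j$ as a sum over divisors and using Mertens' theorem, we have
\[
\frac1N\sum_{h\leq N}\Big(\frac h{\phi(h)}\Big)^j\leq\prod_{\varpi\text{ prime}}\Big(1+\frac{(1-1/\varpi)^{-j}-1}\varpi\Big)\leq(C\log2j)^j.
\]
Write $\|\mu'\|_2^2=\E_h\,\mu*\mu_{-A}(h)\;\mu_{\B_0}*\mu_{\B_0}(h)$. The term $h=0$ contributes at most $e^j/|A|\ll\alpha^{-1}$. For the other terms we use the sieve bound and H\"older's inequality, noting that $\|\mu_{\B_0}*\mu_{\B_0}\|_{j'}\leq e$. This gives
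\[
\|\mu'\|_2^2\ll\alpha^{-2}\log2j\leq e^{O(L)}.
\]
Hence $\min(\mu',100\|\mu'\|_2^2)$ has mean at least $0.99$ and is bounded by $e^{O(L)}$. Normalize it and apply Theorem~\ref{thm:main} with $\eps=\frac1{10}$. By \eqref{eq:transfer}, on a translate of the resulting Bohr set we have $\mu*\mu*\mu\geq0.99^3\cdot0.9-0.1>\frac12$.
\end{proof}

\section{Remarks and conclusion}
\label{sec:conclusion}

Theorem~\ref{thm:main} has no upper counterpart. In $\mathbb F_2^n$, let $A$ be the union of $R=2^k$ subspaces $V_j$ of codimension $4k$ whose annihilators are linearly independent. Then $A$ has density $\alpha\asymp R^{-3}$ and $\mu_A\geq R^{-1}\mu_{V_j}$, so $\mu_A*\mu_A*\mu_A\geq R$ on each $V_j$. If a coset of a subspace $V$ misses $V_j$, then $V^\perp$ contains a nonzero element of $V_j^\perp$. So the maximum of the convolution is at least $R$ on every coset of codimension less than $R\asymp\alpha^{-1/3}$. In particular, Theorem~\ref{thm:main} cannot be strengthened to a two-sided approximation in $L^\infty$.

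We have not determined the exact power of $L$ in Theorem~\ref{thm:AP}, and we expect the value $3$ of Theorem~\ref{thm:construction} to be correct. In our proof, a factor $L^4$ is spent on making the two labels independent, and a factor $L^2$ on passing from $Q$ to a Bohr set. We have also not settled the two classical questions in which representations are not counted: whether $A+B+C$ always contains a progression of length $N^{c/L}$, and where the truth lies between the bounds of Green and Ruzsa for $A+B$. Theorem~\ref{thm:construction} shows that any improvement on the length $N^{c/L^3}$ in the first question must make use of unpopular sums.

\end{document}
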